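\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\hate}{\widehat{\psi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Nonasymptotic Confidence Intervals at the Central Limit Scale\\ under Dependent Designs and Interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

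\begin{document}
\maketitle

\begin{abstract}
We study finite-sample confidence intervals for treatment effects when the exposures of different units are dependent. Existing intervals pay either the Chebyshev factor $\alpha^{-1/2}$ or a factor that grows with the connectivity of the network. We show that these costs can be avoided by letting the length of the interval depend on the realized assignment. For every design and exposure mapping, we construct an interval with expected half-width at most $\sqrt{2\Gamma\log(2/\alpha)}$, where $\Gamma$ is a covariance-type coefficient. For monotone exposures under independent or positively dependent assignment, $\Gamma$ is exactly the worst-case variance of the Horvitz--Thompson estimator. This holds on every network, including those on which no central limit theorem holds and no interval of fixed length improves on Chebyshev's. We also give a closed form for independent assignment, a Studentized version, and minimax lower bounds.
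\end{abstract}

\section{Introduction}\label{sec:intro}

The units of a randomized experiment are often entangled. Treatments are assigned by cluster or under constraints, and one unit's outcome responds to the treatments of its neighbors. The usual analysis reports a Wald interval around a Horvitz--Thompson estimator \citep{AS17}. Its guarantee is asymptotic, and it rests on central limit theorems that require a sparse network without large hubs \citep{CS04}. We are interested instead in intervals $C$ for a treatment effect $\psi$ such that
\begin{equation}\label{eq:valid}
\PP(\psi\in C)\ge 1-\alpha\quad\text{for every array of bounded potential outcomes,}
\end{equation}
in the experiment that was actually run.

Without interference, the cost of \eqref{eq:valid} is well understood. \citet{SBFJW26} showed that under Bernoulli or complete randomization of $n$ units with propensity score $\pi$, one can attain a width of order $\sqrt{\log(2/\alpha)/(n\pi)}$. This is the effective sample size $n\pi$ of the central limit theorem. \citet{Fre26} gave Hoeffding and Bernstein intervals for these designs and for paired, stratified and cluster designs. The first paper asks whether sharper intervals can also be found for clustered designs with interference, where \citet{TV12} had given Hoeffding-type intervals.

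Two general tools are available under interference. Let $V$ be the worst-case variance of the estimator, $S$ the sum of the worst-case variances of its summands, and $\chi$ the fractional chromatic number of their dependency graph. Chebyshev's inequality and the Bernstein-type inequality of \citet{Jan04} give
\[
|C^{\mathrm{Cheb}}|\asymp\sqrt{V/\alpha}\quad\text{and}\quad |C^{\mathrm{Jan}}|\gtrsim\sqrt{\chi S\log(2/\alpha)},
\qquad\text{against}\qquad |C^{\mathrm{CLT}}|\asymp\sqrt{V\log(2/\alpha)}.
\]
The product $\chi S$ can exceed $V$ by a power of $n$. Chebyshev's inequality is therefore the usual recommendation when normality is in doubt \citep{SAH21,HSW22,KPDH24}. There is a good reason for this: the estimator can have heavy tails, and then no better tail bound in terms of $V$ is true.

We show that the central limit scale is nevertheless attainable. A confidence interval does not need a tail bound. It is enough to recognize, from the assignment alone, when a large error is possible, and to widen the interval on those occasions. Theorem~\ref{thm:main} does this for every design, with expected half-width at most $\sqrt{2\Gamma\log(2/\alpha)}$. For monotone exposures under independent or positively dependent assignment, $\Gamma=V$ with no condition on the network or on the exposure probabilities (Corollary~\ref{cor:main}). Theorem~\ref{thm:closed} gives a closed form under independent assignment, and Theorem~\ref{thm:stud} replaces the worst-case variance by an estimated one. Section~\ref{sec:lower} shows that random length and a dependence condition are both necessary. It also determines the minimax expected length for the global treatment effect under independent assignment, up to constants, on every network whose units each depend on boundedly many assignments.

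\section{Preliminaries}\label{sec:prelim}

There are $n$ units and $m$ randomized entities, which may be units, clusters or time periods. The assignment $Z\in\{0,1\}^m$ has a known law, called the design. We use the exposure mapping framework of \citet{AS17}. Each unit $i\in[n]$ has two exposures of interest, indexed by $a\in\{0,1\}$. We call $u=(i,a)$ a \emph{cell} and write $\cI=[n]\times\{0,1\}$.

\begin{assumption}[Bounded outcomes and positivity]\label{ass:model}
Each cell $u$ has a fixed potential outcome $y_u\in[0,1]$ and a known event $A_u$, determined by $Z$, on which $y_u$ is observed. The probability $\pi_u:=\PP(A_u)$ is positive.
\end{assumption}

Outcomes under other exposures are unrestricted and play no role. We write $\pi_{uv}=\PP(A_u\cap A_v)$. The estimand is $\psi=n^{-1}\sum_i(y_{i1}-y_{i0})$. Set
\[
x_u=2y_u-1\in[-1,1],\qquad W_{ia}=\frac{2a-1}{2n}\cdot\frac{\ind\{A_{ia}\}}{\pi_{ia}},\qquad X=W-\E W .
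\]
The Horvitz--Thompson estimator centered at the midpoint of the outcome range \citep{AL26} is $\hate=\ip{x}{W}$. Its error is
\[
\hate-\psi=\ip{x}{X}.
\]
Thus $x$ is unknown and fixed, while $X$ is observed and has a known law. Let $\Omega=\Cov(W)$. The worst-case variance is $V=\max_{x\in[-1,1]^{\cI}}x^\top\Omega x$. Throughout, $L=\log(2/\alpha)$.

\subsection{Canonical designs and exposures}

The design is \emph{independent} if the $Z_l$ are independent $\mathrm{Bern}(p_l)$ variables. It is \emph{associated} if $\Cov(f(Z),g(Z))\ge0$ for all coordinatewise nondecreasing $f,g$. Independent designs are associated, as are nondecreasing functions of independent variables \citep{EPW67}. The latter include two-stage designs that draw a saturation for each cluster independently and then flip coins within clusters. Thresholded Gaussian vectors with nonnegative correlations are associated too \citep{Pit82}. Under \emph{complete randomization}, $Z$ is uniform among vectors with $m_1$ ones.

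The exposures are \emph{monotone} if $\ind\{A_{i1}\}$ is nondecreasing and $\ind\{A_{i0}\}$ is nonincreasing in $Z$. Examples are the full and fractional neighborhood exposures used for global treatment effects \citep{UKBK13}. They are \emph{pattern exposures} if each $A_u$ prescribes the values of $Z$ on some set $N_u\subseteq[m]$. These cover direct, spillover and global effects under arbitrary neighborhood interference. There is \emph{no interference} if $m=n$ and $A_{ia}=\{Z_i=a\}$.

A \emph{dependency graph} is a reflexive symmetric relation $\sim$ on cells such that two sets of cells with no relation between them have independent weights. Sums over $u\sim v$ run over ordered pairs.

\subsection{A coefficient of dependence}

\begin{definition}\label{def:gamma}
For a finite-dimensional random vector $W=W(Z)$, let
\[
\Gamma=\Gamma(W)=\sum_u\ \sup_g\ \Cov\bigl(W_u,g(W)\bigr),
\]
where $g$ ranges over functions satisfying $|g(\xi)-g(\xi')|\le\|\xi-\xi'\|_1$.
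\end{definition}

For Horvitz--Thompson weights, the $u$th term measures how far the whole weight vector moves when we learn that cell $u$ is observed. It is bounded by the couplings familiar from Stein's method \citep{BHJ92}, and only their first moments enter.

\begin{proposition}\label{prop:gamma}
We always have $V\le\sum_{u,v}|\Omega_{uv}|\le\Gamma$. In addition:
\begin{enumerate}
\item[(a)] For an associated design and monotone exposures, $\Gamma=V=\Var(\sum_uW_u)$.
\item[(b)] For an independent design and pattern exposures, $\Gamma=\sum_{u,v}|\Omega_{uv}|$.
\item[(c)] For arbitrary exposures with a dependency graph,
\[
\Gamma\le\sum_{u\sim v}\E|X_uX_v|\le\frac1{4n^2}\sum_{u\sim v}\Bigl(\frac{\pi_{uv}}{\pi_u\pi_v}+3\Bigr).
\]
\item[(d)] Under complete randomization, suppose that each $A_u$ is determined by the coordinates in a set $N_u$ with $|N_u|\le w<m_*:=\min(m_1,m-m_1)$. Then
\[
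\Gamma\le\frac1{4n^2}\sum_{u,v:\,N_u\cap N_v\ne\emptyset}\Bigl(\frac{\pi_{uv}}{\pi_u\pi_v}+1\Bigr)+\frac{w^2(2+V)}{m_*-w}.
\]
\item[(e)] Under complete randomization with no interference and $\pi=m_1/n$, we have $\Gamma=1/\{2n\pi(1-\pi)\}$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:gamma}. The bounds in (c) and (d) sum over dependent pairs, so no maximum degree appears in (c), and (d) places no limit on how many units depend on a given assignment.

\subsection{The numeraire of a family of bets}

Our second tool is the optimality condition for log-optimal portfolios \citep[Theorem 16.2.2]{CT06}. It has recently become central to the theory of $e$-values \citep{LRR25}.

\begin{lemma}\label{lem:num}
Let $\Theta$ be a compact metric space, and let $e_\theta(Z)>0$ be continuous in $\theta$. Among the mixtures $\int e_\theta\,d\mu(\theta)$, with $\mu$ a probability measure, there is an almost surely unique $M=M(Z)$ that maximizes $\E\log M$. It satisfies
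\begin{equation}\label{eq:kkt}
\E[e_\theta/M]\le1\quad\text{for every }\theta\in\Theta .
\end{equation}
Any other positive $\widetilde M(Z)$ that satisfies \eqref{eq:kkt} has $\E\log\widetilde M\ge\E\log M$.
\end{lemma}

We call $M$ the \emph{numeraire} of the family. The $e_\theta$ need not be $e$-values. In our application their expectations may be enormous.

\section{Confidence Intervals with the Central Limit Effective Sample Size}\label{sec:ci}

We begin with an interval for arbitrary designs, then give a closed form for independent designs, and finish with a Studentized interval. The proofs are in Appendix~\ref{app:ci}.

\subsection{Hoeffding-style confidence intervals for every design}

\begin{theorem}\label{thm:main}
Let $W(Z)$ be any finite-dimensional random vector with $\Gamma=\Gamma(W)>0$, and let $X=W-\E W$. Fix $\alpha\in(0,1)$ and put $\lambda=\sqrt{2L/\Gamma}$. Let $M$ be the numeraire of the family $\{\cosh(\lambda\ip{x}{X}):\|x\|_\infty\le1\}$, and define
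\[
R(Z)=\frac{L+\log M(Z)}{\lambda}>0 .
\]
Then $\PP(|\ip{x}{X}|\le R)\ge1-\alpha$ for every $x$ with $\|x\|_\infty\le1$, and
\[
\E R\le\sqrt{2\,\Gamma\log(2/\alpha)} .
\]
In particular, under Assumption~\ref{ass:model} the interval $[\hate\pm R]$ satisfies \eqref{eq:valid} for every design and every exposure mapping.
\end{theorem}

If $\Gamma=0$, then $X=0$ and we take $R=0$. The half-width depends only on the assignment, so it is known before any outcome is measured. The bound has no additive Bernstein term, however small the exposure probabilities are.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] For an associated design and monotone exposures, on any network,
\[
\E R\le\sqrt{2\,V\log(2/\alpha)} .
\]
\item[(ii)] Under complete randomization with no interference, $R$ is nonrandom and is at most $\sqrt{\log(2/\alpha)/\{n\pi(1-\pi)\}}$.
\end{enumerate}
\end{corollary}

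The bound in (i) is the one that Chernoff's method would give if $\hate$ were exactly Gaussian with variance $V$. Its ratio to the Wald half-width $z_{1-\alpha/2}\sqrt V$ is about $1.39$ at $\alpha=0.05$ and tends to one as $\alpha\to0$. Part (ii) recovers the complete randomization rate of \citet{SBFJW26} for every $\pi$, with the ordinary difference in means. Parts (a) and (d) of Proposition~\ref{prop:gamma} answer their question about clustered designs with interference, for independently and for completely randomized clusters.

\begin{proof}[Proof sketch for Theorem~\ref{thm:main}]
By \eqref{eq:kkt}, $\cosh(\lambda\ip{x}{X})/M$ is an $e$-value for each $x$, and Markov's inequality gives coverage. For the length, write $\log M=f(\lambda X)$, where $f$ is the cumulant generating function of a probability measure on the cube. The second derivatives of $f$ are covariances of variables in $[-1,1]$, so each $\partial_uf$ is $1$-Lipschitz for the $\ell_1$ norm. Hence
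\[
\frac{d}{ds}\,\E f(sX)=\sum_u\Cov\bigl(W_u,\partial_uf(sX)\bigr)\le s\Gamma .
\]
It follows that $\E\log M\le\lambda^2\Gamma/2=L$.
\end{proof}

It is useful to compare this with the usual route. A Hoeffding-style proof bounds $\log\E e^{\lambda\ip{x}{X}}$, which is governed by the rarest and worst assignments. This is why concentration inequalities based on Stein couplings assume almost sure bounds or control of high moments \citep{Cha07,GG11,BRW19}. Lemma~\ref{lem:num} moves the expectation outside the logarithm, at the price of a mixture over $x$ that cannot depend on $Z$. A bad assignment then contributes only in proportion to its probability, and a covariance calculation suffices.

\subsection{A closed form under independent assignment}

The numeraire solves a concave program whose size is in general exponential. For independent designs there is an explicit substitute. For $l\in[m]$ let
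\[
\partial_lW_u=\E[W_u\mid Z_1,\dots,Z_{l-1},Z_l=1]-\E[W_u\mid Z_1,\dots,Z_{l-1},Z_l=0],\qquad b_l=\sum_u|\partial_lW_u|,
\]
and define
\[
Q=\frac13\sum_{l=1}^m b_l^2\bigl\{(Z_l-p_l)^2+2p_l(1-p_l)\bigr\}.
\]

\begin{theorem}\label{thm:closed}
Under an independent design with arbitrary exposures, the interval
\[
\left[\hate\pm\sqrt{2\,\E Q\,\log(2/\alpha)}\cdot\frac{1+Q/\E Q}{2}\right]
\]
satisfies \eqref{eq:valid}. If the exposures are monotone, then $\E Q=V$, and the expected half-width is exactly $\sqrt{2V\log(2/\alpha)}$.
\end{theorem}

Computing $Q$ requires only conditional exposure probabilities. These are products for pattern exposures and, when the $p_l$ are equal, binomial tails for fractional exposures. For example, let $A_{ia}=\{Z_l=a\text{ for all }l\in N_i\}$ and $p_l=p$. Then
\[
V=\frac1{4n^2}\sum_{i,j:\,N_i\cap N_j\ne\emptyset}\Bigl\{p^{-|N_i\cap N_j|}+(1-p)^{-|N_i\cap N_j|}\Bigr\}.
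\]
With no interference, the expected half-width is $\sqrt{L/\{2np(1-p)\}}$.

Since $Q$ is available before treatment is delivered, the experimenter can also redraw assignments with large $Q$. This mild rerandomization restores a true Hoeffding inequality, with the original weights.

\begin{corollary}\label{cor:rerand}
For an independent design, monotone exposures and any $c>1$, the event $\{Q\le cV\}$ has probability at least $1-1/c$. For all $t>0$,
\[
\PP\bigl(|\hate-\psi|\ge t\ \big|\ Q\le cV\bigr)\le\frac{2c}{c-1}\exp\Bigl(-\frac{t^2}{2cV}\Bigr).
\]
\end{corollary}

\subsection{Studentized variance-adaptive confidence intervals}

Wald intervals use an estimated variance, which may be far below $V$. Let $\widehat V=x^\top B(Z)x$ be any conservative quadratic variance estimator, such as that of \citet{AS17}. This means that $B_{uv}(Z)=0$ outside $A_u\cap A_v$, and that $\E B-\Omega$ is positive semidefinite. Write $\overline V=\E\widehat V\ge\Var(\hate)$.

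The statistic $\widehat V$ is linear in the products $x_ux_v\in[-1,1]$. Theorem~\ref{thm:main}, applied to the vector $(B_{uv})$ at level $\beta$, therefore gives a half-width $R_B$ with
\begin{equation}\label{eq:RB}
\PP(|\widehat V-\overline V|\le R_B)\ge1-\beta,\qquad \E R_B\le\sqrt{2\,\Gamma(B)\log(2/\beta)} .
\end{equation}
Fix a variance floor $s_0^2>0$. Let $M'$ be the numeraire of the family
\[
\bigl\{\exp(\ip{\theta}{X}-\theta^\top\Omega\theta/2):\ \|\theta\|_\infty\le\sqrt{2L}/s_0\bigr\}.
\]
When there is a dependency graph, put $\Lambda_u=\sum_{v\sim u}|X_v|$ and
\[
\Gamma_3=\sum_u\E\bigl[|X_u|\Lambda_u^2\bigr]+2\sum_{u\sim v}\E\bigl[|X_uX_v-\Omega_{uv}|(\Lambda_u+\Lambda_v)\bigr].
\]
This is the usual third-moment quantity in normal approximation under local dependence.

\begin{theorem}\label{thm:stud}
Define
\[
R^{\mathrm{Stud}}=\sqrt{2L\max\{s_0^2,\ \widehat V+R_B\}}\ \Bigl(1+\frac{(\log M')_+}{2L}\Bigr).
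\]
Under every design, $[\hate\pm R^{\mathrm{Stud}}]$ covers $\psi$ with probability at least $1-\alpha-\beta$. If the weights have a dependency graph, then
\[
\E\Bigl[\frac{(\log M')_+}{2L}\Bigr]\le\delta+\sqrt\delta,\qquad\text{where }\delta=\frac{\Gamma_3\sqrt L}{s_0^3}.
\]
\end{theorem}

\begin{corollary}\label{cor:stud}
Consider a sequence of experiments with dependency graphs, along which $\alpha,\beta$ and $s_0$ may vary. Suppose that $s_0^2\le\overline V$, $\delta\to0$ and $\Gamma(B)\log(2/\beta)=o(\overline V^2)$. Then
\[
R^{\mathrm{Stud}}\Big/\sqrt{2\,\overline V\log(2/\alpha)}\ \longrightarrow\ 1\quad\text{in probability.}
\]
\end{corollary}

Coverage holds whether or not these conditions do. They involve only low moments of the weights, yet they allow exponentially small $\alpha$. For instance, suppose that degrees are bounded, the nonzero $\pi_{uv}$ are bounded below, and $\overline V\gtrsim1/n$. For the Aronow--Samii estimator, $\Gamma_3=O(n^{-2})$ and $\Gamma(B)=O(n^{-3})$. Taking $s_0^2=n^{-1}(L/n)^{1/6}$, the corollary applies whenever $\log(1/\alpha)+\log(1/\beta)=o(n)$.

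\section{Information-Theoretic Lower Bounds}\label{sec:lower}

In this section an interval is any function of the observed data, possibly randomized, that satisfies \eqref{eq:valid}. It need not be based on $\hate$. The proofs are in Appendix~\ref{app:lower}.

We first show that Corollary~\ref{cor:main}(i) fails for intervals of fixed length, and that it fails for general designs.

\begin{proposition}\label{prop:nec}
For arbitrarily large $n$ the following exist.
\begin{enumerate}
\item[(i)] An independent design with monotone exposures and $V\le4/n$, for which every interval of nonrandom length at level $\alpha=1/(4n)$ has length at least $1$.
\item[(ii)] A design with no interference and $V=1/n$, for which every interval at level $\alpha=1/(4n+4)$ has expected length at least $1/2$ when all outcomes are zero.
\end{enumerate}
\end{proposition}

In both cases the lower bound is a constant multiple of $\sqrt{V/\alpha}$, so Chebyshev's interval is optimal up to a constant within the stated class. In case (i), the interval of Theorem~\ref{thm:closed} has expected length $O(\sqrt{\log(n)/n})$.

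We next turn to optimality on a given network. Consider the global treatment effect, with
\begin{equation}\label{eq:gate}
Z_l\sim\mathrm{Bern}(p_l)\text{ independent},\quad 0<p_l\le\tfrac12,\qquad A_{ia}=\{Z_l=a\text{ for all }l\in N_i\},
\end{equation}
where the sets $N_i\subseteq[m]$ are nonempty and otherwise arbitrary. Units that are rarely exposed or attached to a hub may be worth discounting. For $t\in[0,1]^n$ let $W^t_{ia}=t_iW_{ia}$ and $V(t)=\Var(\sum_uW^t_u)$. Define
\[
\rho(\alpha)=\min_{t\in[0,1]^n}\Bigl\{\frac1n\sum_{i=1}^n(1-t_i)+\sqrt{2V(t)\log(2/\alpha)}\Bigr\}.
\]
This is a convex program in $n$ variables. Let $\cU$ be the family of nonempty intersections $N_i\cap N_j$, including those with $i=j$, and let
\[
k=\max_i\,|\{U\in\cU:U\subseteq N_i\}| .
\]

\begin{theorem}\label{thm:minimax}
In the setting \eqref{eq:gate}, for every $\alpha\le1/10$,
\[
\frac{\rho(\alpha)}{900\sqrt k}\ \le\ \inf_C\ \sup_y\ \E|C|\ \le\ 2\rho(\alpha),
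\]
where the infimum is over all intervals satisfying \eqref{eq:valid}. The upper bound holds for the interval of Theorem~\ref{thm:closed}, applied to $W^t$ at the minimizing $t$ and widened by $n^{-1}\sum_i(1-t_i)$ on each side.
\end{theorem}

If every unit depends on at most $w$ assignments, then $k<2^w$. For bounded $w$, the theorem thus determines the minimax length up to a constant. The constant does not depend on $\alpha$, on the $p_l$, or on how many units are affected by any one assignment. If any two neighborhoods are equal or disjoint, then $k=1$, whatever their sizes. For closed neighborhoods in a graph with maximum degree $d$ and girth at least five, $k\le2d+2$. With no interference and $p_l=\pi$, the minimax length is of order $\min\{1,\sqrt{\log(2/\alpha)/(n\pi)}\}$. This is the confidence interval counterpart of the risk bound of \citet{SBFJW26}.

\section{Discussion}

We have shown that, for a broad class of dependent experiments, finite-sample validity costs nothing in effective sample size, provided the length of the interval may respond to the assignment. The construction applies to any linear estimator with bounded outcomes, after allowing for its bias.

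Several ingredients come from earlier work. Lemma~\ref{lem:num} is classical, and portfolios have been used for confidence sequences in a different way by \citet{OJ24}. Passing from bounds in expectation to tail bounds by duality is in the spirit of \citet{RS17}. Differentiating a free energy along a path is standard in universality arguments \citep{CH06}, and the covariance comparison behind Proposition~\ref{prop:gamma}(a) is due to \citet{New80}. Theorem~\ref{thm:closed} uses the self-normalized inequality of \citet{Del09}, together with the observation that monotonicity makes the quadratic variation of the all-ones outcome dominate all others. For sums of increasing events, the inequality of \citet{Jan90} controls the lower tail through the second moments of all overlapping pairs, which can be much larger than the variance. To our knowledge, the use of a numeraire over the outcome space to obtain intervals from covariance bounds is new. Minimax mean squared error under interference, optimized over designs, is studied by \citet{KHS26} and \citet{KA26}. Theorem~\ref{thm:minimax} instead concerns interval length for a given design.

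Three questions remain open. We do not know whether the intervals of Theorems~\ref{thm:main} and~\ref{thm:stud} can be matched in polynomial time. We do not know how far $\sqrt{2\log(2/\alpha)}$ can be lowered toward $z_{1-\alpha/2}$ at a fixed level without conditions on the network. Finally, Theorem~\ref{thm:minimax} leaves a factor $\sqrt k$, and closing it may require weights that depend on the assignment in a more flexible way.

\appendix

\section{Proofs of confidence intervals}\label{app:ci}

\subsection{Hoeffding-style confidence intervals}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Since $Z$ takes finitely many values, the mixtures form a compact convex set of vectors with positive entries, indexed by the support of $Z$. The objective $\E\log M$ is continuous and strictly concave there, so it has a unique maximizer. The right derivative of $s\mapsto\E\log\{(1-s)M+se_\theta\}$ at zero equals $\E[e_\theta/M]-1$ and must be nonpositive. This is \eqref{eq:kkt}. If $\widetilde M$ also satisfies \eqref{eq:kkt}, averaging over $\theta$ gives $\E[M/\widetilde M]\le1$. Jensen's inequality then gives $\E\log(M/\widetilde M)\le0$.
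\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: Coverage.} Since $\cosh\ge1$, we have $M\ge1$ and $R>0$. If $|\ip{x}{X}|>R$, then
\[
\cosh(\lambda\ip{x}{X})>\tfrac12e^{\lambda R}=M/\alpha .
\]
By \eqref{eq:kkt} and Markov's inequality, this has probability at most $\alpha$.

\emph{Step 2: Expected length.} Symmetrizing the mixing measure, we can write $M=\int e^{\lambda\ip{x}{X}}d\mu(x)$ for a nonrandom probability measure $\mu$ on the cube. Let $f(\xi)=\log\int e^{\ip{x}{\xi}}d\mu(x)$. Then $\partial_u\partial_vf(\xi)$ is the covariance of $x_u$ and $x_v$ under the probability measure proportional to $e^{\ip{x}{\xi}}d\mu(x)$, so it lies in $[-1,1]$. For $s>0$, the function $\xi\mapsto\partial_uf(s(\xi-\E W))$ is therefore $s$-Lipschitz for the $\ell_1$ norm. By Definition~\ref{def:gamma},
\[
\frac d{ds}\E f(sX)=\sum_u\E[X_u\,\partial_uf(sX)]=\sum_u\Cov\bigl(W_u,\partial_uf(sX)\bigr)\le s\Gamma .
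\]
Since $f(0)=0$, integrating over $[0,\lambda]$ gives $\E\log M\le\lambda^2\Gamma/2=L$. Hence $\E R\le2L/\lambda=\sqrt{2\Gamma L}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (i) follows from Proposition~\ref{prop:gamma}(a). In (ii), both the design and the family of bets are invariant under permutations of the units. By uniqueness, so is $M$. Permutations act transitively on the support of $Z$, so $M$ is constant and $R=\E R$. Now apply Proposition~\ref{prop:gamma}(e).
\end{proof}

\subsection{The closed-form interval}

\begin{proof}[Proof of Theorem~\ref{thm:closed} and Corollary~\ref{cor:rerand}]
We use the inequality $e^{s-s^2/6}\le1+s+s^2/3$, valid for all real $s$ \citep{Del09}. To verify it, note that $\log(1+s+s^2/3)-s+s^2/6$ vanishes at zero and has derivative $s^3/\{9(1+s+s^2/3)\}$, which has the sign of $s$.

Let $\mathcal F_l=\sigma(Z_1,\dots,Z_l)$. The Doob martingale of $\ip{x}{X}$ has increments
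\[
D_l=(Z_l-p_l)\sum_ux_u\,\partial_lW_u,\qquad |D_l|\le|Z_l-p_l|\,b_l ,
\]
and $b_l$ is $\mathcal F_{l-1}$-measurable. For any real $\lambda$,
\[
\E\bigl[e^{\lambda D_l-\lambda^2D_l^2/6}\mid\mathcal F_{l-1}\bigr]\le1+\tfrac{\lambda^2}3\E[D_l^2\mid\mathcal F_{l-1}]\le e^{\lambda^2b_l^2p_l(1-p_l)/3}.
\]
Iterating, and using $D_l^2\le b_l^2(Z_l-p_l)^2$, we obtain
\begin{equation}\label{eq:selfnorm}
\E\exp\bigl(\lambda\ip{x}{X}-\lambda^2Q/2\bigr)\le1 .
\end{equation}
Markov's inequality at $\pm\lambda$ shows that $|\ip{x}{X}|\le L/\lambda+\lambda Q/2$ with probability at least $1-\alpha$. The choice $\lambda=\sqrt{2L/\E Q}$ gives the stated interval. (If $\E Q=0$, then $X=0$ and the half-width is taken to be zero.)

For monotone exposures every $W_u$ is nondecreasing in $Z$, so $\partial_lW_u\ge0$. Then $(Z_l-p_l)b_l$ is exactly the $l$th Doob increment of $\sum_uW_u$. Orthogonality of increments and Proposition~\ref{prop:gamma}(a) give
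\[
\E Q=\sum_lp_l(1-p_l)\E b_l^2=\Var\Bigl(\sum_uW_u\Bigr)=V .
\]
For the corollary, Markov's inequality gives $\PP(Q\le cV)\ge1-1/c$. Applying \eqref{eq:selfnorm} with $\lambda=\pm t/(cV)$ gives $\PP(|\ip{x}{X}|\ge t,\ Q\le cV)\le2e^{-t^2/(2cV)}$. Divide the second bound by the first.
\end{proof}

\subsection{The Studentized interval}

\begin{proof}[Proof of Theorem~\ref{thm:stud}]
Write $\lambda_0=\sqrt{2L}/s_0$ and $q=\log M'$.

\emph{Step 1: Coverage.} For the true $x$, let $s^2=\max\{s_0^2,x^\top\Omega x\}$ and $\lambda=\sqrt{2L}/s\le\lambda_0$. Apply \eqref{eq:kkt} and Markov's inequality at $\theta=\pm\lambda x$. With probability at least $1-\alpha$,
\[
|\ip{x}{X}|\le\frac{L+q+\lambda^2x^\top\Omega x/2}{\lambda}\le\sqrt{2L}\,s\Bigl(1+\frac{q_+}{2L}\Bigr).
\]
By \eqref{eq:RB}, $x^\top\Omega x\le\overline V\le\widehat V+R_B$ with probability at least $1-\beta$. A union bound proves coverage.

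\emph{Step 2: A bound on $\E q$.} Let $\mu$ be a mixing measure for $M'$. For $t\in[0,1]$ put
\[
\varphi_t(\xi)=\log\int\exp\bigl(t\ip{\theta}{\xi}-t^2\theta^\top\Omega\theta/2\bigr)\,d\mu(\theta),
\]
so that $\varphi_0=0$ and $\varphi_1(X)=q$. Let $\mu_\xi$ be the corresponding tilted probability measure, with mean $h(\xi)$ and covariance matrix $c(\xi)$. Then $\partial_vh_u=t\,c_{uv}$. Also $\partial_rc_{uv}$ is $t$ times a third central moment of $\mu_\xi$, so $|\partial_rc_{uv}|\le2t\lambda_0^3$. We have
\begin{equation}\label{eq:deriv}
\frac d{dt}\E\varphi_t(X)=\sum_u\E[X_uh_u(X)]-t\,\E\int\theta^\top\Omega\theta\,d\mu_X(\theta).
\end{equation}

Let $X^{(u)}$ be $X$ with the coordinates $v\sim u$ set to zero. It is independent of $X_u$, so $\E[X_uh_u(X^{(u)})]=0$. Expanding $h_u(X^{(u)})$ to second order around $X$ gives
\[
\E[X_uh_u(X)]\le t\sum_{v\sim u}\E[X_uX_vc_{uv}(X)]+t^2\lambda_0^3\,\E\bigl[|X_u|\Lambda_u^2\bigr].
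\]
Next let $X^{(uv)}$ be $X$ with all coordinates adjacent to $u$ or to $v$ set to zero. It is independent of $X_uX_v$. Therefore
\begin{align*}
\E[(X_uX_v-\Omega_{uv})c_{uv}(X)]&=\E\bigl[(X_uX_v-\Omega_{uv})\{c_{uv}(X)-c_{uv}(X^{(uv)})\}\bigr]\\
&\le2t\lambda_0^3\,\E\bigl[|X_uX_v-\Omega_{uv}|(\Lambda_u+\Lambda_v)\bigr].
\end{align*}
Finally, $\Omega_{uv}=0$ unless $u\sim v$, and $\Omega$ is positive semidefinite, so
\[
\sum_{u\sim v}\Omega_{uv}c_{uv}(X)=\int\theta^\top\Omega\theta\,d\mu_X(\theta)-h(X)^\top\Omega h(X)\le\int\theta^\top\Omega\theta\,d\mu_X(\theta).
\]
Substituting these three bounds shows that \eqref{eq:deriv} is at most $t^2\lambda_0^3\Gamma_3$. Hence
\[
\E q\le\lambda_0^3\Gamma_3/3=(2^{3/2}/3)\,\delta L\le\delta L .
\]

\emph{Step 3: The positive part.} Taking $\theta=0$ in \eqref{eq:kkt} gives $\E e^{-q}\le1$. Since $e^{-q}-1+q\ge q_-^2/2$, we get $\E q_-^2\le2\delta L$. Thus $\E q_+=\E q+\E q_-\le\delta L+\sqrt{2\delta L}$. Divide by $2L$ and use $2L\ge1$.
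\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:stud}]
The inequality $V\le\Gamma$ in Proposition~\ref{prop:gamma} holds for any vector, so $\Var(\widehat V)\le\Gamma(B)=o(\overline V^2)$. Thus $\widehat V/\overline V\to1$ in probability. By \eqref{eq:RB} and Theorem~\ref{thm:stud}, both $R_B/\overline V$ and $q_+/(2L)$ tend to zero in mean. Since $s_0^2\le\overline V$, the claim follows.
\end{proof}

\section{Bounds on the coefficient of dependence}\label{app:gamma}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
The bound $V\le\sum_{u,v}|\Omega_{uv}|$ is immediate. Taking $g(\xi)=\sum_v\operatorname{sign}(\Omega_{uv})\xi_v$ in the $u$th term gives $\sum_{u,v}|\Omega_{uv}|\le\Gamma$. Both hold for any random vector.

(a) Let $H=\sum_vW_v$. If $g$ is $1$-Lipschitz for the $\ell_1$ norm, then $\xi\mapsto\sum_v\xi_v-g(\xi)$ is nondecreasing. Each $W_v$ is nondecreasing in $Z$, so association gives $\Cov(W_u,H-g(W))\ge0$. Summing over $u$ yields $\Gamma\le\Var(H)\le V\le\Gamma$.

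(c) With $X^{(u)}$ as above, independence gives
\[
\Cov(W_u,g(W))=\E\bigl[X_u\{g(\E W+X)-g(\E W+X^{(u)})\}\bigr]\le\sum_{v\sim u}\E|X_uX_v| .
\]
This holds for any vector with a dependency graph. For the second inequality, use $|X_u|\le(\ind\{A_u\}/\pi_u+1)/(2n)$.

For the remaining parts, let $Z^u$ be coupled to $Z$ and have the law of $Z$ given $A_u$. Then $|\Cov(W_u,g(W))|=|\E g(W(Z^u))-\E g(W(Z))|/(2n)$, so
\begin{equation}\label{eq:coupling}
\Gamma\le\frac1{2n}\sum_{u,v}\E|W_v(Z^u)-W_v(Z)| .
\end{equation}
If each difference $W_v(Z^u)-W_v(Z)$ has a constant sign, the right side equals $\sum_{u,v}|\Omega_{uv}|$, and hence so does $\Gamma$.

(b) Obtain $Z^u$ by overwriting $Z$ on $N_u$ with the pattern of $u$. If the patterns of $u$ and $v$ agree on $N_u\cap N_v$, then $\ind\{A_v\}$ can only increase. Otherwise it becomes zero and can only decrease.

(e) For $u=(i,a)$, if $Z_i\ne a$, swap $Z_i$ with a uniformly chosen coordinate equal to $a$. Each coordinate moves in one direction only, so $\Gamma=\sum_{u,v}|\Omega_{uv}|$. We have $X_{i1}=(Z_i-\pi)/(2n\pi)$ and $X_{i0}=(Z_i-\pi)/\{2n(1-\pi)\}$. Also $\sum_j|\Cov(Z_i,Z_j)|=2\pi(1-\pi)$. Hence $\Gamma=2n\pi(1-\pi)/\{2n\pi(1-\pi)\}^2$.

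(d) Independently of $Z$, draw $\zeta$ from the law of $Z_{N_u}$ given $A_u$. Overwrite $Z$ on $N_u$ with $\zeta$. Then restore the total $m_1$ by flipping the required number of coordinates outside $N_u$, chosen uniformly among those with the appropriate value. Call the result $Z^u$ and the flipped set $F$, so that $|F|\le w$.

Given $(Z_{N_u},\zeta)$, the construction is invariant under permutations of $[m]\setminus N_u$. Hence $Z^u$ has the required law. Moreover, given $(Z_{N_u},\zeta)$ and either one of $Z$ and $Z^u$, the set $F$ is a uniform subset of its size from a set of at least $m_*-w$ coordinates. If $N_v\cap N_u=\emptyset$, then $W_v$ changes only when $F$ meets $N_v$. This has conditional probability at most $\varepsilon=w^2/(m_*-w)$, given either $Z$ or $Z^u$. For such $v$,
\[
\E|W_v(Z^u)-W_v(Z)|\le\varepsilon\bigl(\E|W_v(Z^u)|+\E|W_v(Z)|\bigr)=\frac{\varepsilon}{2n}\Bigl(\frac{\pi_{uv}}{\pi_u\pi_v}+1\Bigr).
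\]
For overlapping pairs the same bound holds with $1$ in place of $\varepsilon$. Insert these bounds in \eqref{eq:coupling}, and note that
\[
\frac1{4n^2}\sum_{u,v}\Bigl(\frac{\pi_{uv}}{\pi_u\pi_v}+1\Bigr)=2+\Var\Bigl(\sum_u|W_u|\Bigr)\le2+V . \qedhere
\]
\end{proof}

\section{Proofs of lower bounds}\label{app:lower}

Outcomes under all other exposures are set to zero in this appendix.

\begin{proof}[Proof of Proposition~\ref{prop:nec}]
(i) Let $n=2^h$ with $h\ge1$, and let $Z$ consist of $n+h$ fair coins. Let $J$ be the event that at least one of the last $h$ coins equals one. Put $A_{i1}=\{Z_i=1\}\cap J$ and $A_{i0}=\{Z_i=0\}$. These exposures are monotone. The variances of $2\sum_iW_{i1}$ and $2\sum_iW_{i0}$ are $(1+1/n)/(1-1/n)-1\le4/n$ and $1/n$, so $V\le4/n$.

The event $J^c$ has probability $1/n$, and on it no $y_{i1}$ is observed. Take $y_{i0}\equiv0$. The arrays $y_{i1}\equiv0$ and $y_{i1}\equiv1$ give the same data on $J^c$, and their effects are $0$ and $1$. Given $J^c$, each value is covered with probability at least $1-n\alpha=3/4$. Both are covered with positive probability, so the length is at least one.

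(ii) Let $n=2^h-1$, and index the units by the nonzero vectors $i\in\mathbb F_2^h$. Put $Z_i=\ip{i}{\zeta}$ with $\zeta$ uniform on $\mathbb F_2^h$. The $Z_i$ are pairwise independent fair coins, so $V=1/n$. Each assignment $z$ in the support has probability $1/(n+1)$.

Suppose that all outcomes are zero and $Z=z$. The same data arise if all unobserved treated outcomes are changed to one, or if all unobserved control outcomes are. The effects of these two arrays differ by one. Given $Z=z$, each is covered with probability at least $3/4$. Thus $\E[|C|\mid Z=z]\ge1/2$ for every $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The estimator $\ip{x}{W^t}$ has bias at most $n^{-1}\sum_i(1-t_i)$. The proof of Theorem~\ref{thm:closed} applies unchanged to the nondecreasing weights $W^t$ and gives $\E Q=V(t)$. This proves the upper bound.

For the lower bound, let $K=\log(1/\alpha)/16$. For $U\in\cU$ put $p_U=\prod_{l\in U}p_l\le1/2$. Define
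\[
\mathcal A=\Bigl\{a\in[0,\infty)^{\cU}:\sum_Up_Ua_U^2\le K\Bigr\},\qquad s_i(a)=\sum_{U\subseteq N_i}a_U,\qquad D=\max_{a\in\mathcal A}\frac1n\sum_i\min\{1,s_i(a)\}.
\]
All sums over $U$ are restricted to $\cU$.

\emph{Step 1: Duality.} Let $T_U(t)=n^{-1}\sum_{i:N_i\supseteq U}t_i$. We have $\min\{1,s\}=\min_{t\in[0,1]}(1-t+ts)$. The minimax theorem for bi-affine functions on compact convex sets, followed by Cauchy--Schwarz, gives
\[
D=\min_{t\in[0,1]^n}\Bigl\{\frac1n\sum_i(1-t_i)+\Bigl(K\sum_UT_U(t)^2/p_U\Bigr)^{1/2}\Bigr\}.
\]
The covariance of $\ind\{A_{i1}\}/\pi_{i1}$ and $\ind\{A_{j1}\}/\pi_{j1}$ is zero if $N_i\cap N_j=\emptyset$. Otherwise it is at most $1/p_{N_i\cap N_j}$. The same holds for the control exposures, since $1-p_l\ge p_l$. Grouping pairs by their intersection shows that $2\sum_iW^t_{i1}$ and $2\sum_iW^t_{i0}$ each have variance at most $\sum_UT_U(t)^2/p_U$. By the triangle inequality in $L_2$, so does $\sum_uW^t_u$. For $\alpha\le1/10$ we have $K/(2L)\ge1/42$, and therefore
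\begin{equation}\label{eq:Drho}
D\ge\sqrt{K/(2L)}\ \rho(\alpha)\ge\rho(\alpha)/7 .
\end{equation}

\emph{Step 2: Two arrays with the same data.} Fix $a\in\mathcal A$ attaining $D$, and write $s_i=s_i(a)$. For $g\in\R^{\cU}$, let $G_i(g)=k^{-1/2}\sum_{U\subseteq N_i}g_U$. Define an outcome array by setting $y_{i0}=0$ and letting $y_{i1}(g)$ be $1/2+G_i(g)/8$ clipped to $[0,1]$. Call its effect $\psi(g)$.

Draw $g\sim\mathcal N(0,I)$ independently of $Z$. Let $I_U=\prod_{l\in U}Z_l$, and put $g'_U=g_U+a_U(1-I_U)$. On $A_{i1}$ we have $I_U=1$ for all $U\subseteq N_i$. Hence $g$ and $g'$ produce the same observed data. Using the same auxiliary randomness, they produce the same interval $C$.

\emph{Step 3: The interval often covers both effects.} Since $g$ is independent of $Z$, we have $\PP(\psi(g)\notin C)\le\alpha\le1/10$. Now compare the law of $(Z,g')$ with the law under which $g'\sim\mathcal N(a,I)$ is independent of $Z$. Under the second law, the interval computed from $g'$ misses $\psi(g')$ with probability at most $\alpha$. The Kullback--Leibler divergence of the first law from the second is $\frac12\sum_Up_Ua_U^2\le K/2$. The data processing inequality, applied to the indicator of a miss, gives
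\[
\PP(\psi(g')\notin C)\le\frac{K/2+\log2}{\log(1/\alpha)}\le\frac1{32}+\frac{\log2}{\log10}<\frac13 .
\]
Let $E$ be the event that $C$ contains both $\psi(g)$ and $\psi(g')$. Then $\PP(E^c)\le1/3+1/10$.

\emph{Step 4: The two effects are far apart.} Let $F_i=s_i^{-1}\sum_{U\subseteq N_i}a_U(1-I_U)$, with $F_i=1$ if $s_i=0$. Then $F_i\in[0,1]$ and $\E F_i\ge1/2$. Since $G_i(g')-G_i(g)=s_iF_i/\sqrt k\ge0$,
\[
y_{i1}(g')-y_{i1}(g)\ge\frac18\min\Bigl\{1,\frac{s_iF_i}{\sqrt k}\Bigr\}\ind\{|G_i(g)|\le3\}\ge\frac{\min\{1,s_i\}}{8\sqrt k}\,F_i\,\ind\{|G_i(g)|\le3\}.
\]
The variable $G_i(g)$ is centered Gaussian with variance at most one, so
\[
\E\bigl[F_i\,\ind\{|G_i(g)|\le3\}\,\ind\{E\}\bigr]\ge\frac12-0.003-\frac13-\frac1{10}\ge\frac1{16}.
\]
On $E$ we have $|C|\ge\psi(g')-\psi(g)$. Averaging over $i$ gives $\E|C|\ge D/(128\sqrt k)$. This expectation is an average over arrays $y(g)$ drawn independently of $Z$, so it is at most $\sup_y\E|C|$. Combining it with \eqref{eq:Drho} and $7\cdot128<900$ completes the proof.
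\end{proof}

\end{document}
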